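# A short proof that weak coercivity in the uniform norm is equivalent to ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extending a theorem of de Leeuw and Mirkil, Limanskii and Malamud characterized ellipticity for operators in $n\ge3$ variables with constant principal part: such an operator is elliptic exactly when it controls all derivatives of lower order in the uniform norm. We give a short, self-contained proof by explicit test functions. The same argument proves their theorem for systems. It needs less regularity of the coefficients, and for $n\ge4$ it works on every open set.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and nonempty, let $l\ge2$, and consider

$$P=p(\partial)+\sum_{|\alpha|<l}a_\alpha(x)\,\partial^\alpha ,$$

where $p$ is a homogeneous polynomial of degree $l$. The operator acts on complex-valued functions. Its coefficients take values in $\mathbb C^N$, so $P$ is a single operator if $N=1$ and a system of $N$ operators in general. Throughout, **the $a_\alpha$ are bounded and measurable, and those with $|\alpha|=l-1$ are continuous.**

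Write $\|\cdot\|$ for the $L^\infty$ norm. We call $P$ *elliptic* if $p(\xi)\ne0$ for all $\xi\in\mathbb R^n\setminus\{0\}$, and *weakly coercive* if

$$\sum_{|\alpha|<l}\|\partial^\alpha f\|\le C\big(\|Pf\|+\|f\|\big),\qquad f\in C_0^\infty(\Omega).\tag{1}$$

**Theorem 1.** *Let $N=1$, $n\ge3$ and $\Omega=\mathbb R^n$. Then $P$ is weakly coercive if and only if it is elliptic. If $n\ge4$, the same holds for every $\Omega$.*

**Theorem 2.** *Assume:*

**(I)** *the $N$ components of $p$ remain linearly independent over $\mathbb C$ on every two-dimensional subspace of $\mathbb R^n$.*

*Let $n\ge2N+1$ and $\Omega=\mathbb R^n$, and let the $a_\alpha$ be constant. Then $P$ is weakly coercive if and only if it is elliptic. If $n\ge2N+2$, the same holds for every $\Omega$ and for variable $a_\alpha$.*

### Previous results

De Leeuw and Mirkil [1] proved Theorem 1 on $\mathbb R^n$ for constant coefficients. They also recorded Malgrange's counterexample for $n=2$.

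The main theorem of Limanskii and Malamud [2, Theorem 4.11] (see also [3]) is Theorem 1 on $\mathbb R^n$, with the coefficients of order $l-1$ assumed to be $C^1$. The first assertion of Theorem 2 is [2, Theorem 4.9]. The subject is surveyed in [4].

The simplest proofs I know of these two theorems are those in [2]. They use:

- compactness of the zero set of the symbol and a mapping-degree argument [2, Proposition 4.1];
- restriction of estimates to subspaces [2, Proposition 4.5];
- for one operator, a Newton polygon and Malamud's anisotropic non-inequality for variable coefficients, which is quoted from earlier work [2, Proposition 1.4];
- for systems, a representation of the estimate by Fourier–Stieltjes transforms, and Eberlein's theorem;
- for the implication from ellipticity to (1), a quoted a priori estimate [2, Theorem 3.6].

### What is new

The proof below uses none of these ingredients. Beyond calculus and linear algebra, it needs only Fourier inversion and the fact that $1/(\pi\zeta)$ is a fundamental solution of $\bar\partial$.

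One local construction (§3) shows that the differential of $p$ has rank $n-1$ at every nontrivial real zero. This already proves both theorems for $n\ge2N+2$. In the remaining dimension, (1) implies a lower bound for a first-order operator, which one more test function disproves (§4).

To my knowledge, the assertions for arbitrary $\Omega$, the variable-coefficient part of Theorem 2, and the weakening of $C^1$ to continuity are also new. The proof also avoids a step of [2] that is not valid as stated for variable coefficients (§5(c)).

Several ideas are borrowed. Looking at a plane on which $p$ has a double zero goes back to [1, 2], and scaling its two coordinates differently comes from [2]. Summing rescaled cutoffs of a polynomial is the classical way to show that $\Delta f$ does not control $\nabla^2f$; see [5, Problem 4.9]. Lemma 4 combines the exponential substitution of the Bers–Vekua similarity principle with the familiar device of forcing a maximum by a quadratic penalty. The argument in §2 is standard.

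**Notation.** In any dimension, $\chi$ denotes a fixed smooth function supported in the unit ball, with $0\le\chi\le1$ and $\chi=1$ near $0$. All hypotheses and conclusions are invariant under affine changes of $x$. Such a change can turn any basis of the $\xi$-space into the standard basis $e_1,\dots,e_n$.

## 2. Ellipticity implies weak coercivity

Let $P$ be elliptic and $|\alpha|<l$. The function $\psi(\xi)=\chi(\xi/2)-\chi(\xi)$ vanishes near $0$, so

$$m(\xi)=(i\xi)^\alpha\,\psi(\xi)\,\overline{p(i\xi)}\big/|p(i\xi)|^2$$

is smooth and compactly supported. For $R\ge1$, telescoping and homogeneity give

$$(i\xi)^\alpha=(i\xi)^\alpha\chi(\xi/R)+\sum_{s=R,\,2R,\,4R,\dots}s^{|\alpha|-l}\,m(\xi/s)\cdot p(i\xi).$$

Multiply by $\hat f$ and invert the Fourier transform. The inverse transform of $m(\cdot/s)$ has a finite $L^1$ norm that does not depend on $s$. Hence

$$\|\partial^\alpha f\|\le C_R\|f\|+C'R^{-1}\|p(\partial)f\|,$$

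with $C'$ independent of $R$. Also $\|p(\partial)f\|\le\|Pf\|+C''\sum_{|\beta|<l}\|\partial^\beta f\|$. Sum over $\alpha$ and take $R$ large enough to absorb the last sum. This proves (1) for every $\Omega$ and $N$.

## 3. The local construction

**Proposition 3.** *Let $n\ge3$, let $P$ be weakly coercive on $\Omega$, and assume that $N=1$ or that (I) holds. If $\xi\in\mathbb R^n\setminus\{0\}$ and $p(\xi)=0$, then the kernel of the real-linear map $dp(\xi):\mathbb R^n\to\mathbb C^N$ is exactly $\mathbb R\xi$.*

*Proof.* The kernel contains $\xi$, since $p$ vanishes on $\mathbb R\xi$. Suppose it also contains a vector $\eta\notin\mathbb R\xi$. We may assume that $0\in\Omega$, $\xi=e_1$ and $\eta=e_2$. Put

$$p_0(\xi_1,\xi_2)=p(\xi_1,\xi_2,0,\dots,0).$$

The coefficients of $\xi_1^l$ and $\xi_1^{l-1}\xi_2$ are $p(e_1)$ and $dp(e_1)e_2$, and both vanish. So

$$p_0\ \text{is divisible by}\ \xi_2^2.\tag{2}$$

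Write $x=(y,z)\in\mathbb R^2\times\mathbb R^{n-2}$ and $Z=\{y=0\}$.

**Step 1: freeze the coefficients.** Set

$$A=p(\partial)+\sum_{|\alpha|=l-1}a_\alpha(0)\,\partial^\alpha,\qquad [f]=\sum_{|\alpha|=l-1}\|\partial^\alpha f\|.$$

Let $B=\{|x|<\delta\}\subset\Omega$ with $\delta\le1$, and let $f\in C_0^\infty(B)$. Integration along lines gives $\|\partial^\alpha f\|\le\delta[f]$ for $|\alpha|\le l-2$. By continuity of the coefficients of order $l-1$, it follows that $\|(P-A)f\|+\|f\|\le\varepsilon(\delta)[f]$, where $\varepsilon(\delta)\to0$ as $\delta\to0$. Fix $\delta$ so small that (1) gives

$$[f]\le2C\|Af\|,\qquad f\in C_0^\infty(B).\tag{3}$$

**Step 2: solve the equation on $Z$.** The letter $H$, with or without an index, denotes a test function of $z$ in the ball $|z|<\delta$. For a multi-index $\alpha=(\alpha_1,\alpha_2)$ we have

$$A\big(y^\alpha H(z)\big)\big|_{y=0}=L_\alpha H,$$

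where $L_\alpha$ is a differential operator in $z$ with constant coefficients. If $|\alpha|=l$, then $L_\alpha$ is multiplication by $\alpha!\,c_\alpha$, where $c_\alpha\in\mathbb C^N$ is the coefficient of $\xi^\alpha$ in $p_0$. Abbreviate $L_1=L_{(l-1,0)}$ and $L_2=L_{(0,l-1)}$.

*Case A: the vectors $c_\alpha$ span $\mathbb C^N$.* This holds under (I), and also when $N=1$ and $p_0\ne0$. Take any $H\not\equiv0$, and choose functions $H_\alpha$ with $\sum_{|\alpha|=l}\alpha!\,c_\alpha H_\alpha=-L_1H$. Set

$$u=y_1^{l-1}H(z),\qquad w=\sum_{|\alpha|=l}y^\alpha H_\alpha(z),\qquad\theta=\tfrac12 .$$

*Case B: $N=1$ and $p_0=0$.* Choose $H_1,H_2$, not both identically zero, with $L_1H_1+L_2H_2=0$. If $L_2=0$, take $H_1=0$ and any $H_2\not\equiv0$. Otherwise pick $H$ with $L_2H\not\equiv0$ and take $H_1=L_2H$, $H_2=-L_1H$. This works because $L_1$ and $L_2$ commute. Set

$$u=y_1^{l-1}H_1(z)+y_2^{l-1}H_2(z),\qquad w=0,\qquad\theta=1 .$$

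In both cases there are a point $x^*\in Z$ and an index $j\in\{1,2\}$ such that

$$A(u+w)=0\ \text{ on }Z,\qquad c:=\partial_j^{\,l-1}(u+w)(x^*)\ne0.\tag{4}$$

**Step 3: cut off.** For $t\ge1$ put

$$f_t=\chi(ty_1,t^\theta y_2)\,u+\chi(ty)\,w .$$

This function vanishes for $|y|\ge t^{-\theta}$, and it belongs to $C_0^\infty(B)$ for large $t$. It equals $u+w$ near $Z$, so (4) holds with $f_t$ in place of $u+w$. We claim that

$$K:=\sup_{t\ge1}\|Af_t\|<\infty .$$

Indeed, in terms of the fixed test functions $U=\chi(y)u$ and $W=\chi(y)w$,

$$f_t=t^{1-l}\,U(ty_1,t^\theta y_2,z)+t^{-l}\,W(ty,z).$$

All derivatives of order at most $l$ of the second term are bounded uniformly in $t$. The derivative $\partial^\beta$ of the first term is $O(t^{\beta_1+\theta\beta_2-(l-1)})$, which is bounded if $\beta_1+\beta_2\le l-1$. The only other monomials in $A$ are those of $p_0$. In Case B there are none. In Case A they have $\beta_2\ge2$ by (2), so $\beta_1+\theta\beta_2=l-\beta_2/2\le l-1$. This proves the claim.

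**Step 4: add.** Suppose that $F\in C_0^\infty(B)$ is a finite sum of functions $f_t$ and that $\|AF\|\le K+1$. The function $AF$ is uniformly continuous and vanishes on $Z$. So for $t$ large enough, $|AF|\le1$ on the support of $f_t$, and therefore

$$\|A(F+f_t)\|\le K+1 .$$

Start from $F=0$ and repeat this $k$ times. We obtain $F\in C_0^\infty(B)$ with $\|AF\|\le K+1$ and $\partial_j^{\,l-1}F(x^*)=kc$. For large $k$ this contradicts (3). ∎

## 4. Weak coercivity implies ellipticity

The following lemma is needed only for variable coefficients in dimension three. As usual, $\bar\partial=\partial/\partial\bar\zeta$.

**Lemma 4.** *If $b$ is bounded and continuous on $\mathbb C$, then no constant $C$ satisfies $\|g\|\le C\|(\bar\partial+b)g\|$ for all $g\in C_0^\infty(\mathbb C)$.*

*Proof.* Let $s>1+12\|b\|$. By cutting off and mollifying $b$, choose a smooth function $b_s$ supported in $|\zeta|\le3s^3$ such that $\|b_s\|\le\|b\|$ and $|b-b_s|\le1/s$ on $|\zeta|\le2s^3$.

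The function $\varphi=b_s*\frac1{\pi\zeta}$ is smooth and satisfies $\bar\partial\varphi=b_s$. The integral of $1/|\zeta|$ over any disc of radius $r$ is at most $2\pi r$, so $\|\varphi\|\le6\|b\|s^3<s^4/2$. Put

$$G=\exp\big(-\varphi-|\zeta|^2/s^2\big).$$

For $|\zeta|\ge s^3$ we have $|G(\zeta)|<e^{-s^4/2}<|G(0)|$. Hence $|G|$ attains its maximum at a point $\zeta_0$ with $|\zeta_0|<s^3$. Define

$$g(\zeta)=\chi\Big(\frac{\zeta-\zeta_0}{s}\Big)\,\exp\Big(\frac{\zeta_0\bar\zeta-\bar\zeta_0\zeta}{s^2}\Big)\,G(\zeta).$$

The middle factor has modulus one, so $\|g\|=\|G\|>0$. On the support of $g$ we have $|\zeta-\zeta_0|\le s$ and $|\zeta|\le2s^3$. There the product rule gives

$$|(\bar\partial+b)g|\le\Big(\frac{\|\bar\partial\chi\|}{s}+\frac{|\zeta-\zeta_0|}{s^2}+|b-b_s|\Big)|G|\le\frac{\|\bar\partial\chi\|+2}{s}\,\|g\|.$$

Since $s$ is arbitrarily large, the lemma follows. ∎

*Proof of Theorems 1 and 2.* One implication was proved in §2. For the other, suppose that $P$ is weakly coercive but not elliptic, say $p(e_1)=0$. By Proposition 3, the map $dp(e_1):\mathbb R^n\to\mathbb C^N$ has real rank $n-1$. This is impossible if $n\ge2N+2$.

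There remains the case $n=2N+1$, $\Omega=\mathbb R^n$, in which $dp(e_1)$ is onto. Put

$$T=\sum_{k=1}^n v_k\partial_k+b(x),\qquad v_k=dp(e_1)e_k,\qquad b=a_{(l-1,0,\dots,0)} .$$

Fix $g\in C_0^\infty(\mathbb R^n)$ and let $f=e^{itx_1}g$. As $t\to\infty$, Leibniz's rule gives, in the $L^\infty$ norm,

$$e^{-itx_1}Pf=(it)^{l-1}Tg+O(t^{l-2}),\qquad e^{-itx_1}\partial_1^{\,l-1}f=(it)^{l-1}g+O(t^{l-2}).$$

Divide (1) by $t^{l-1}$ and pass to the limit:

$$\|g\|\le C\|Tg\|,\qquad g\in C_0^\infty(\mathbb R^n).\tag{5}$$

*In Theorem 2,* $b$ is constant. Since $dp(e_1)$ is onto, there is $\eta\in\mathbb R^n$ with $\sum\eta_kv_k=ib$, so that $Te^{i\eta\cdot x}=0$. Then $g=\chi(x/s)e^{i\eta\cdot x}$ has $\|g\|=1$ and $\|Tg\|=O(1/s)$. This contradicts (5).

*In Theorem 1,* $N=1$ and $n=3$. Since $v_1=0$ and $dp(e_1)$ is onto, we may choose the basis vectors $e_2,e_3$ so that $v_2=1/2$ and $v_3=i/2$. Then $T=\bar\partial+b(x_1,\zeta)$, where $\zeta=x_2+ix_3$. Apply (5) to $\chi(x_1/\varepsilon)g(\zeta)$ and let $\varepsilon\to0$. The operator $T$ does not differentiate in $x_1$, and $b$ is continuous, so

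$$\|g\|\le C\,\|(\bar\partial+b(0,\cdot))g\|,\qquad g\in C_0^\infty(\mathbb C).$$

This contradicts Lemma 4. ∎

## 5. Three examples

These examples are not used in the proof.

**(a) For $n=3$, Theorem 1 fails on every bounded $\Omega$.** The operator $P=(\partial_3+i\partial_2)(\partial_1+i\partial_2)$ is not elliptic. Put

$$E(x)=\frac{\operatorname{sgn}x_1+\operatorname{sgn}x_3}{4\pi\,(x_1+x_3+ix_2)} .$$

On the support of the numerator, $|x_1+x_3+ix_2|\ge|x|$. So the distribution $\nabla E$ is the sum of a function of size $O(|x|^{-2})$ and of densities of size $O(|x|^{-1})$ on the planes $x_1=0$ and $x_3=0$. There is no extra term at the origin, because $E=O(|x|^{-1})$. Thus $\nabla E$ is a locally finite measure. Moreover,

$$(\partial_1+i\partial_2)E=\frac{\delta_0(x_1)}{2\pi(x_3+ix_2)},$$

so $PE=\delta_0$. Hence $\nabla f=\nabla E*Pf$, which gives (1) on bounded sets. In dimension three, therefore, no purely local argument can replace §4.

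**(b) The continuity hypothesis cannot be dropped.** Partition $\mathbb R^n$ into measurable sets $S_0,\dots,S_n$, each meeting every ball in a set of positive measure. Let $P=\partial_1^2+\sum_{k=1}^n\mathbf 1_{S_k}\partial_k$. Then $\|Pf\|$ dominates both $\|\partial_1^2f\|$ and $\|\partial_1^2f+\partial_kf\|$. So $\|\partial_kf\|\le2\|Pf\|$, although $P$ is not elliptic for $n\ge2$.

**(c) Weak coercivity on $\mathbb R^n$ does not survive freezing the coefficients.** The degree argument in [2] rests on Proposition 4.1(i) there. It asserts that, for a weakly coercive operator with constant principal part and continuous coefficients, the real zero set of the full symbol at each fixed $x$ is compact. Its proof dilates a test function beyond the ball on which the coefficients were frozen, and the assertion fails in that generality.

To see this, let $a\in C^\infty(\mathbb R)$ equal $1$ outside a compact set, with $a(0)=0$. On $\mathbb R^2$ consider the following variant of Malgrange's example:

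$$P=(\partial_1+a(x_1))(\partial_2+1).$$

Integration gives $\|g\|\le\|(\partial_k+1)g\|$. The operator $\partial_1+a$ is conjugate to $\partial_1+1$ by the function $\exp\int_0^{x_1}(a-1)$, which is bounded and has a bounded reciprocal. So both factors of $P$ are bounded below. They commute, so $Pf$ controls $(\partial_1+a)f$ and $(\partial_2+1)f$, and (1) holds. Yet the symbol at $x=0$ is $i\xi_1(i\xi_2+1)$, which vanishes on a line.

For this reason we froze the coefficients only in the local construction of §3, and kept $b$ variable in Lemma 4.

## References

1. K. de Leeuw and H. Mirkil, *A priori estimates for differential operators in $L_\infty$ norm*, Illinois J. Math. **8** (1964), 112–124.
2. D. V. Limanskii and M. M. Malamud, *Elliptic and weakly coercive systems of operators in Sobolev spaces*, Mat. Sb. **199**:11 (2008), 75–112; arXiv:0904.2922. Statements are cited from the arXiv version.
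3. D. V. Limanskii and M. M. Malamud, *On an analog of de Leeuw and Mirkil theorem for operators with variable coefficients*, Math. Notes **83**:5 (2008), 712–715.
4. D. V. Limanskii and M. M. Malamud, *On subordination conditions for systems of minimal differential operators*, Contemporary Mathematics. Fundamental Directions **70**:1 (2024), 121–149.
5. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
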